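\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\, \mathrm{d}}
\DeclareMathOperator{\dv}{div}

\title[Fisher information and Wirtinger's inequality]{Fisher information decay for the Landau equation follows from Wirtinger's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Guillen and Silvestre that the Fisher information does not increase along the space-homogeneous Landau equation. The functional inequality on the sphere behind this theorem is obtained by applying Wirtinger's inequality on each great circle and averaging. The proof covers every interaction potential in the original theorem, including the Coulomb potential, as well as the larger range found later by Ji.
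\end{abstract}

\maketitle

\section{Introduction}

Landau's equation \cite{landau} describes how collisions change the distribution of velocities in a plasma. When this distribution does not depend on position, it reads
\begin{equation} \label{e:landau}
f_t = q(f), \qquad q(f)(v) = \dv_v \int_{\R^3} A(v-w) \, (\nabla_v - \nabla_w) [f(v) f(w)] \dd w .
\end{equation}
The matrix $A(z) = \alpha(|z|) \left( |z|^2 \mathrm{Id} - z \otimes z \right)$ is determined by a differentiable function $\alpha : (0,\infty) \to [0,\infty)$, the interaction potential. Charged particles correspond to $\alpha(r) = r^{-3}$.

The Fisher information of a function $f \geq 0$ is
\[ i(f) := \int_{\R^3} \frac{|\nabla f|^2}{f} \dd v, \]
where the integrand is taken to be zero on $\{f=0\}$. The purpose of this paper is to give an elementary proof of the following result.

\begin{thm} \label{t:main}
Suppose that
\begin{equation} \label{e:alpha}
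r |\alpha'(r)| \leq \sqrt{22} \, \alpha(r) \qquad \text{for every } r>0.
\end{equation}
Then $t \mapsto i(f(t))$ is non-increasing for every classical solution $f : [0,T] \times \R^3 \to [0,\infty)$ of \eqref{e:landau}.
\end{thm}

With $\sqrt{19}$ in place of $\sqrt{22}$, this is the main theorem of Nestor Guillen and Luis Silvestre \cite[Theorem 1.1]{GS}. The constant $\sqrt{22}$ is due to Sehyun Ji \cite{ji}. Our contribution is the proof.

As in \cite{GS}, a classical solution is a smooth one with enough decay for large velocities. The decay that we need is
\begin{equation} \label{e:decay}
|D_v^k f| \leq C m(v) \quad \text{for } 0 \leq k \leq 3, \qquad \text{where } m(v) := \langle v \rangle^{-11} \text{ and } \langle v \rangle := (1+|v|^2)^{1/2},
\end{equation}
uniformly in $t \in [0,T]$. The rapidly decaying solutions of \cite{GS} satisfy it. We assume no lower bound on $f$.

\begin{remark}
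By Sobolev's inequality, $i(f)$ controls $\|f\|_{L^3}$. In \cite[Section 11]{GS}, this bound is combined with earlier regularity results to exclude blow-up when $\alpha(r) = r^\gamma$ and $\gamma \in [-3,1]$. That deduction does not depend on how Theorem \ref{t:main} is proved, and we do not repeat it.
\end{remark}

\subsection{Earlier proofs and references}

The study of the Fisher information in kinetic theory starts with McKean's paper on the Kac model \cite{mckean}. For Maxwell molecules ($\alpha \equiv 1$), its monotonicity was proved by Toscani \cite{toscani} and Villani \cite{villani1998} for the Boltzmann equation, and by Villani \cite{villani2000} for the Landau equation. Guillen and Silvestre \cite{GS} reached the Coulomb potential in 2023. Imbert, Silvestre and Villani \cite{ISV} then extended their result to the Boltzmann equation. Expositions can be found in \cite{GSnotices,tristani,villani2025}.

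Every proof of Theorem \ref{t:main} that we know, including ours, follows the two-step plan of \cite{GS}.

\begin{description}
\item[A formula for the derivative of the Fisher information]
In \cite{GS}, the equation is compared with a linear flow in $\R^6$. The Fisher information of this flow is split into three parts, and each is differentiated separately. The same is done in polar coordinates in \cite{GSnotices}. Yuzhe Zhu \cite{zhu} showed that the auxiliary flow and the splitting can be avoided by symmetrizing in $v$ and $w$ and commuting rotations with the Laplacian. We use his approach in a condensed form.

\item[An inequality for even functions on the sphere]
This step decides which potentials are covered. The inequality is a form of the $\Gamma_2$ criterion of Bakry and \'Emery \cite{BE}. It is proved with the constant $19/4$ in \cite[Section 9]{GS}, through a chain of ten lemmas. Ji \cite{ji}, building on Rothaus \cite{rothaus}, obtains $11/2$ from Bochner's formula and the curvature-dimension inequality, after tuning two parameters. Xiaohan Cai and Xiaodong Wang \cite{caiwang} give a proof from Bochner's formula with one parameter. The last two arguments apply to general manifolds with positive Ricci curvature. To reach these constants on $S^2$, all three use that the first positive eigenvalue of $-\Delta_{S^2}$ on even functions is $6$.
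\end{description}

The main simplification in this paper is in the second step. We obtain the constant $11/2$ from calculus in one variable. Spherical harmonics, Bochner's formula, covariant Hessians and commutator identities are not needed, and there is no parameter to choose.

The ingredients have precedents. The one-dimensional computation \eqref{e:p} below is the one that Guillen and Silvestre use for the Landau equation in the plane \cite[Lemmas 9.7 and A.2]{GS}. In three dimensions they also average over axes of rotation, but they integrate over the whole sphere for each axis and apply the spectral gap of $S^2$ afterwards. We keep only the equator of each axis, which lets us apply the spectral gap of the circle before averaging. Averaging one-dimensional inequalities over geodesics is a classical method for eigenvalue bounds; see Croke \cite{croke} and also \cite{PRS}. We are not aware of an earlier application of it to the present inequality.

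\subsection{Plan of the paper and idea of the proof}

Section \ref{s:prelim} fixes the notation and records some elementary bounds.

Let $F(v,w) = f(v) f(w)$, write $v-w = r\sigma$ with $\sigma \in S^2$, and let $U = \sigma \times \nabla_\sigma \log F$. In Section \ref{s:formula} we show that
\[ \frac{\mathrm d}{\mathrm d t} i(f) = -4 \sum_{k=1}^3 \iint_{\R^6} F \, \nabla(\alpha U_k) \cdot \nabla U_k \dd v \dd w. \]
The only term without a sign is the one where the derivative falls on $\alpha$. To absorb it, we need to control $\int F |U|^2$ by $\int F |\nabla_\sigma U|^2$ on each sphere.

This is done in Section \ref{s:circles}. Along a great circle, $U$ has a component $p$ normal to the plane of the circle and a component $s$ tangent to the circle. Its derivative satisfies $|U'|^2 = (p')^2 + s^2 + (s')^2$. Because $F$ is even in $\sigma$, Wirtinger's inequality applies to $\sqrt F \, p$ and to $\sqrt F \, s$. After averaging over all great circles, the three terms contribute $4$, $1$ and $1/2$ to the constant.

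The two steps are combined in Section \ref{s:monotonicity}. Appendix \ref{a:tails} checks the convergence of the integrals and deals with vacuum.

\section{Preliminaries} \label{s:prelim}

The one result that we quote is Wirtinger's inequality, which is immediate from Fourier series. If $j \geq 1$ is an integer and $u \in C^1(\R)$ has period $2\pi/j$ and mean zero, then
\begin{equation} \label{e:wirtinger}
\int_0^{2\pi} (u')^2 \dd \theta \geq j^2 \int_0^{2\pi} u^2 \dd \theta .
\end{equation}

We assume \eqref{e:alpha} throughout. Integrating it gives $\alpha(r) \leq \alpha(1) \max(r^{\sqrt{22}}, r^{-\sqrt{22}})$. Since $\sqrt{22} < 5$, the function $|z|^2 \alpha(|z|)$ is locally integrable in $\R^3$ and is $O(|z|^7)$ at infinity. Therefore
\begin{equation} \label{e:kernel}
\int_{\R^3} |v-w|^2 \alpha(|v-w|) \, m(w) \dd w \leq C \langle v \rangle^7 .
\end{equation}
The weight $m$ was chosen so that $\langle v \rangle^7 m$ is integrable. We can write $q(f) = \dv J(f,f)$, where
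\[ J(f,h) := (A * f) \nabla h - (A * \nabla f) \, h . \]
Suppose that $f$ and $h$ satisfy \eqref{e:decay}. Placing all derivatives on $f$ and $h$ and using \eqref{e:kernel}, we get
\begin{equation} \label{e:J}
|D^k J(f,h)| \leq C \langle v \rangle^7 m(v) \qquad \text{for } 0 \leq k \leq 2.
\end{equation}

We call a smooth function $f : \R^3 \to (0,\infty)$ \emph{tame} if $f \leq Cm$ and the derivatives of $\log f$ of orders one, two and three are bounded. Tame functions satisfy \eqref{e:decay}. The derivative of $i$ at a tame function $f$ in a direction $h$ is
\begin{equation} \label{e:iprime}
\langle i'(f), h \rangle := \int_{\R^3} \left( 2 \nabla \log f \cdot \nabla h - |\nabla \log f|^2 \, h \right) \dd v .
\end{equation}

\section{Differentiating the Fisher information} \label{s:formula}

In this section we compute $\langle i'(f), q(f) \rangle$. We use the variables $x = v-w$ and $y = v+w$, and the operator
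\[ L = (L_1,L_2,L_3) := x \times \nabla_x = \tfrac12 (v-w) \times (\nabla_v - \nabla_w). \]
The flow of $L_k$ rotates $x$ about the $k$-th axis and fixes $y$. Since $|v|^2 + |w|^2 = (|x|^2+|y|^2)/2$, this flow consists of linear isometries of $\R^6$. For functions on $\R^6$, the symbols $\nabla$, $\dv$ and $\Delta$ refer to the variable $(v,w)$, and $\alpha$ stands for $\alpha(|v-w|)$.

The next identity is equivalent to \cite[Lemma 8.2]{GS} for $F = f \otimes f$, and to the one-species case of \cite[Proposition 2.2]{zhu}.

\begin{lemma} \label{l:formula}
Let $f$ be tame. Set $F(v,w) = f(v) f(w)$ and $U = L \log F$. Then
\[ \langle i'(f), q(f) \rangle = -4 \sum_{k=1}^3 \iint_{\R^6} F \, \nabla(\alpha U_k) \cdot \nabla U_k \dd v \dd w . \]
\end{lemma}

\begin{proof}
The integrations by parts in this proof are justified in Appendix \ref{a:byparts}. Let $g = \log f$ and $\psi = 2 \Delta g + |\nabla g|^2$. Let $G = \log F = g(v) + g(w)$ and
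\[ \Psi := \psi(v) + \psi(w) = 2 \Delta G + |\nabla G|^2 . \]
We integrate by parts in \eqref{e:iprime}, and then symmetrize in $v$ and $w$ as in the proof of the $H$-theorem:
\begin{align*}
\langle i'(f), q(f) \rangle = - \int_{\R^3} \psi \, q(f) \dd v
&= \iint_{\R^6} F \, \nabla \psi(v) \cdot A(v-w) \big( \nabla g(v) - \nabla g(w) \big) \dd v \dd w \\
&= \frac12 \iint_{\R^6} F \, \big( \nabla \psi(v) - \nabla \psi(w) \big) \cdot A(v-w) \big( \nabla g(v) - \nabla g(w) \big) \dd v \dd w \\
&= 2 \iint_{\R^6} \alpha F \, U \cdot L \Psi \dd v \dd w .
\end{align*}
The last line uses $\xi \cdot A(x) \eta = \alpha(|x|) \, (x \times \xi) \cdot (x \times \eta)$.

The map $G \mapsto 2\Delta G + |\nabla G|^2$ commutes with isometries of $\R^6$. Differentiating this property along the flow of $L_k$, we find
\[ L_k \Psi = 2 \Delta U_k + 2 \nabla G \cdot \nabla U_k = \frac 2F \dv (F \nabla U_k). \]
Hence $\langle i'(f), q(f) \rangle = 4 \sum_k \iint \alpha U_k \dv(F \nabla U_k) \dd v \dd w$. One more integration by parts gives the result.
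\end{proof}

\section{Averaging over great circles} \label{s:circles}

In this section we prove the inequality on the sphere. For $U : S^2 \to \R^3$, we write $|\nabla_\sigma U|^2 = \sum_k |\nabla_\sigma U_k|^2$, where $\nabla_\sigma$ is the tangential gradient of a scalar function. The two integrals below are those of \cite[Lemma 9.1]{GS}, and the constant is that of \cite[Theorem 1.1]{ji}.

\begin{lemma} \label{l:sphere}
Let $F : S^2 \to (0,\infty)$ be an even function of class $C^2$, and let $U = \sigma \times \nabla_\sigma \log F$. Then
\[ \int_{S^2} F \, |\nabla_\sigma U|^2 \dd \sigma \geq \frac{11}2 \int_{S^2} F \, |U|^2 \dd \sigma . \]
\end{lemma}

\begin{proof}
An orthonormal pair $(e_1,e_2)$ determines a great circle $\sigma(\theta) = e_1 \cos\theta + e_2 \sin \theta$. Its unit tangent is $\tau = \sigma'$, and the vector $n = \sigma \times \tau$ is constant. We restrict all functions to this circle. Primes denote derivatives in $\theta$, and $\int$ without limits means $\int_0^{2\pi} \mathrm d \theta$.

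Since $U$ is perpendicular to $\sigma$, we can write $U = p \, n + s \, \tau$. Here
\[ p = (\sigma \times \nabla_\sigma \log F) \cdot (\sigma \times \tau) = \tau \cdot \nabla_\sigma \log F = F'/F. \]
From $\tau' = -\sigma$ we get $U' = p' n + s' \tau - s \sigma$, so that
\begin{equation} \label{e:frame}
|U'|^2 = (p')^2 + s^2 + (s')^2 .
\end{equation}
Both $F$ and $U$ are even on $S^2$. Thus, the shift $\theta \mapsto \theta + \pi$ preserves $F$ and $p$, and changes the sign of $\tau$ and $s$.

The function $\sqrt F \, p = 2 (\sqrt F)'$ has mean zero and period $\pi$. By \eqref{e:wirtinger} with $j=2$,
\begin{equation} \label{e:p}
4 \int F p^2 \leq \int F \left( p' + \tfrac12 p^2 \right)^2 = \int F \left( (p')^2 - \tfrac1{12} p^4 \right).
\end{equation}
The equality holds because $\int F (3 p^2 p' + p^4) = \int (F p^3)' = 0$.

The function $\sqrt F \, s$ changes sign under the shift, so it also has mean zero. By \eqref{e:wirtinger} with $j=1$,
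\begin{equation} \label{e:s}
\frac12 \int F s^2 \leq \frac12 \int F \left( s' + \tfrac12 p s \right)^2 \leq \int F \left( (s')^2 + \tfrac14 p^2 s^2 \right).
\end{equation}
Combining \eqref{e:frame}, \eqref{e:p} and \eqref{e:s}, we obtain on every great circle
\begin{equation} \label{e:circle}
\int F |U'|^2 \geq \int F \left( 4 p^2 + \tfrac32 s^2 + \tfrac1{12} \left( p^4 - 3 p^2 s^2 \right) \right).
\end{equation}

We now average \eqref{e:circle} over $(e_1,e_2)$, with respect to the rotation-invariant probability measure on orthonormal pairs. For each $\theta$, the pair $(\sigma(\theta),\tau(\theta))$ has this same distribution. In other words, $\sigma$ is uniform on $S^2$ and, given $\sigma$, the vector $\tau$ is uniform among the unit tangent vectors at $\sigma$.

Fix $\sigma$. The average of $|U'|^2 = \sum_k (\tau \cdot \nabla_\sigma U_k)^2$ over $\tau$ is $\frac12 |\nabla_\sigma U|^2$. Moreover, $(p,s) = |U| (\cos \phi, \sin \phi)$ with a uniformly distributed angle $\phi$, so $p^2$ and $s^2$ both average to $\frac12 |U|^2$. The term $p^4 - 3p^2 s^2$ averages to zero, because $\cos^4 \phi$ has mean $3/8$ and $\cos^2 \phi \sin^2 \phi$ has mean $1/8$. We conclude that
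\[ \frac12 \int_{S^2} F \, |\nabla_\sigma U|^2 \dd \sigma \geq \frac12 \left( 4 + \frac32 \right) \int_{S^2} F \, |U|^2 \dd \sigma . \qedhere \]
\end{proof}

\begin{remark}
The estimate \eqref{e:s} and the quartic terms serve only to reach Ji's constant. From \eqref{e:frame} and \eqref{e:p} alone we have $\int F |U'|^2 \geq \int F (4p^2 + s^2)$, whose average is Lemma \ref{l:sphere} with the constant $5$. This gives Theorem \ref{t:main} with $\sqrt{20}$, which already contains \cite[Theorem 1.1]{GS}.
\end{remark}

\section{Proof of the monotonicity} \label{s:monotonicity}

It remains to write Lemma \ref{l:formula} in polar coordinates and to complete a square.

\begin{prop} \label{p:sign}
If $\alpha$ satisfies \eqref{e:alpha} and $f$ is tame, then $\langle i'(f), q(f) \rangle \leq 0$.
\end{prop}

\begin{proof}
Write $x = r\sigma$ with $r>0$ and $\sigma \in S^2$. Then $\mathrm d v \dd w = \frac18 r^2 \dd \sigma \dd r \dd y$, and for any function $H$ on $\R^6$,
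\[ |\nabla H|^2 = 2 \left( |\nabla_y H|^2 + (\partial_r H)^2 + r^{-2} |\nabla_\sigma H|^2 \right). \]
Since $\alpha$ depends only on $r$, Lemma \ref{l:formula} becomes
\[ \langle i'(f), q(f) \rangle = - \int_{\R^3} \int_0^\infty \int_{S^2} F \left( \alpha r^2 |\nabla_y U|^2 + \alpha r^2 |\partial_r U|^2 + \alpha' r^2 \, U \cdot \partial_r U + \alpha |\nabla_\sigma U|^2 \right) \dd \sigma \dd r \dd y . \]
The first term in the parentheses is nonnegative. For the next two, \eqref{e:alpha} gives
\[ \alpha r^2 |\partial_r U|^2 + \alpha' r^2 \, U \cdot \partial_r U \geq \alpha \left( |r \partial_r U|^2 - \sqrt{22} \, |U| \, |r \partial_r U| \right) \geq - \frac{22}4 \, \alpha |U|^2 . \]
Therefore
\[ \langle i'(f), q(f) \rangle \leq - \int_{\R^3} \int_0^\infty \alpha(r) \int_{S^2} F \left( |\nabla_\sigma U|^2 - \frac{11}2 |U|^2 \right) \dd \sigma \dd r \dd y . \]
For fixed $y$ and $r$, we have $U = \sigma \times \nabla_\sigma \log F$. Replacing $\sigma$ by $-\sigma$ exchanges $v$ and $w$, so $F$ is even in $\sigma$. By Lemma \ref{l:sphere}, the integral over $S^2$ is nonnegative.
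\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
If $f(t)$ is tame, uniformly in $t$, then \eqref{e:J} allows us to differentiate under the integral sign, and $\frac{\mathrm d}{\mathrm dt} i(f) = \langle i'(f), q(f) \rangle \leq 0$. For a general classical solution, we apply Proposition \ref{p:sign} to $f + \eps m$ and let $\eps \to 0$. This limit is carried out in Appendix \ref{a:vacuum}.
\end{proof}

\appendix

\section{On tails, the diagonal and vacuum} \label{a:tails}

Here we supply the two verifications postponed above. Both rest on the dominated convergence theorem.

\subsection{The integrations by parts in Lemma \ref{l:formula}} \label{a:byparts}

The first two take place in $\R^3$. They are valid by \eqref{e:J}, because $\nabla g$, $D^2 g$, $\psi$ and $\nabla \psi$ are bounded. Let $r = |v-w|$. The function $r^2 \alpha F$ is integrable on $\R^6$ by \eqref{e:kernel}. A multiple of it dominates the integrands that we symmetrize.

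The last integration by parts is the statement $\iint \dv X = 0$ for the vector field $X = \alpha F U_k \nabla U_k$, which is locally Lipschitz on $\{r>0\}$. Since $U = \frac12 (v-w) \times (\nabla g(v) - \nabla g(w))$ and $f$ is tame,
\[ |U| \leq C \min(r,r^2), \qquad |\nabla U| \leq Cr, \qquad |\Delta U| \leq C(1+r), \qquad |\nabla F| \leq CF. \]
Together with $|\nabla \alpha| \leq C\alpha/r$, these bounds give
\[ |\alpha U_k \dv(F \nabla U_k)| + F \, |\nabla(\alpha U_k)| \, |\nabla U_k| + \left( 1 + r^{-1} \right) |X| \leq C r^2 \alpha F . \]
Take a smooth function $\zeta$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $0<\delta<1$, the cutoff $\chi_\delta = \zeta(\delta |(v,w)|) \, (1 - \zeta(r/\delta))$ has compact support in $\{r>0\}$ and satisfies $|\nabla \chi_\delta| \leq C(1+r^{-1})$. As $\delta \to 0$, we have $\chi_\delta \to 1$ and $\nabla \chi_\delta \to 0$ at every point of $\{r>0\}$. We may therefore pass to the limit in $\iint \chi_\delta \dv X = -\iint X \cdot \nabla \chi_\delta$, and we get $\iint \dv X = 0$.

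\subsection{General classical solutions} \label{a:vacuum}

Let $f \geq 0$ be a classical solution, and set $f_\eps = f + \eps m$ for $0 < \eps \leq 1$. Below, $C$ and $K$ do not depend on $\eps$ or $t$. The functions $f_\eps$ satisfy \eqref{e:decay} uniformly in $\eps$. Since $f_\eps \geq \eps m$, each of them is tame, uniformly in $t$.

We begin with a weighted form of Glaeser's inequality \cite{glaeser}. For $K$ large, Taylor's formula gives
\[ 0 \leq f_\eps(v+\xi) \leq f_\eps(v) + \xi \cdot \nabla f_\eps(v) + K m(v) |\xi|^2 \qquad \text{whenever } |\xi| \leq 1. \]
Increasing $K$ if necessary, we may take $\xi = -\nabla f_\eps(v) / (2K m(v))$. It follows that
\begin{equation} \label{e:glaeser}
\eps m \, |\nabla \log f_\eps|^2 \leq f_\eps \, |\nabla \log f_\eps|^2 \leq 4K m .
\end{equation}
Moreover, $\nabla \log f_\eps$ has a finite limit at every point as $\eps \to 0$. Where $f>0$, it tends to $\nabla \log f$. Where $f=0$, we also have $\nabla f = 0$, so it equals $\nabla \log m$. By \eqref{e:glaeser} and dominated convergence, $i(f_\eps(t)) \to i(f(t)) < \infty$ for every $t$.

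Since $J$ is bilinear,
\[ \partial_t f_\eps = q(f) = q(f_\eps) - \eps h_\eps, \qquad \text{where } h_\eps = \dv \big( J(f,m) + J(m,f) + \eps J(m,m) \big). \]
By \eqref{e:J}, we have $|h_\eps| + |\nabla h_\eps| \leq C \langle v \rangle^7 m$, and we may differentiate $i(f_\eps)$ under the integral sign. For $0 \leq t_1 < t_2 \leq T$, Proposition \ref{p:sign} and \eqref{e:iprime} give
\[ i(f_\eps(t_2)) - i(f_\eps(t_1)) \leq - \eps \int_{t_1}^{t_2} \langle i'(f_\eps), h_\eps \rangle \dd t \leq C \int_{t_1}^{t_2} \int_{\R^3} \langle v \rangle^7 \, \eps m \left( 1 + |\nabla \log f_\eps|^2 \right) \dd v \dd t . \]
The last integrand tends to zero at every point. By \eqref{e:glaeser}, it is bounded by the integrable function $C \langle v \rangle^7 m$. Letting $\eps \to 0$, we obtain $i(f(t_2)) \leq i(f(t_1))$, which completes the proof of Theorem \ref{t:main}. \qed

\end{document}
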